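\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\T}{^{\mathrm{T}}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Modular Partial Nahm Sums]{Classification Results for Modular Partial Nahm Sums of Ranks One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial Nahm sum is a Nahm sum restricted to a coset of a proper sublattice of finite index. Wang and Zeng found eight modular ones of rank one. In rank two they found 14 types of matrices which give modular ones on three particular lattices. We prove that their rank one list is complete. For every modular rank two Nahm sum with a non-diagonal positive definite matrix, we determine exactly which cosets of the three lattices give modular partial sums. When the effective central charge is less than one, we do this for all lattices. We also find a fifteenth type of matrix for the three lattices, and a further one-parameter family on lattices of every odd index.
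\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Let $\ee(x)=e^{2\pi\ii x}$ and $q^x=\ee(x\tau)$ with $\im\tau>0$. We use the notation
\begin{align*}
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (q)_n:=(q;q)_n,\qquad n\in\Z_{\ge0}\cup\{\infty\},
\end{align*}
and put $1/(q)_n=0$ for $n<0$. For $n\in\Z^r$ we write $(q)_n=(q)_{n_1}\cdots(q)_{n_r}$.

The Rogers--Ramanujan identities show that $\sum q^{n^2}/(q)_n$ and $\sum q^{n^2+n}/(q)_n$ are modular up to a power of $q$. Nahm asked for all rational triples $(A,B,C)$, with $A$ a positive definite $r\times r$ matrix, such that
\begin{align*}
f_{A,B,C}(q):=\sum_{n\in\Z^r}\frac{q^{Q(n)+C}}{(q)_n},\qquad Q(n):=\tfrac12n\T An+n\T B,
\end{align*}
is modular. Here modularity refers to a congruence subgroup, and poles at the cusps are allowed. Zagier \cite{Zagier} showed that there are seven such triples in rank one. In rank two, examples were found by Zagier and by Vlasenko and Zwegers \cite{VZ}; see \cite{CRW,VZ,Wang} for the identities. Hakimoglu-Brown \cite{HB} recently proved that these examples and the products of rank one sums are the only ones. Fang \cite{Fang} classified the rank two matrices which satisfy Nahm's torsion condition.

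Wang and Zeng \cite{WZ} introduced the \emph{partial Nahm sums} $f_{A,B,C,v+L}(q)$. Here $n$ runs only over a coset $v+L$ of a proper full rank sublattice of $\Z^r$, and $A$ may be any nonzero symmetric matrix for which the sum converges absolutely. They listed eight modular examples of rank one and asked whether there are others. Our first result answers this.

\begin{theorem}\label{thm-rank1}
Let $N\ge2$. The sum $f_{A,B,C,v+N\Z}(q)$ is modular if and only if $N=2$ and $(A,B,C)$ is one of
\begin{align*}
(1,0,-1/48),\quad(1,-1/2,1/24),\quad(1/2,0,-1/40),\quad(1/2,1/2,1/40).
\end{align*}
\end{theorem}

In rank two we write $n=(i,j)$, $M(a,b,c)=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ and
\begin{align*}
L_1=2\Z\times\Z,\qquad L_2=\Z\times2\Z,\qquad L_3=2\Z\times2\Z.
\end{align*}
As in \cite{WZ}, we assume $b\ne0$ and identify data which differ by interchanging $i$ and $j$. The main result of \cite{WZ}, completed by Shi and Wang \cite{SW}, is a list of 14 types of matrices having modular partial sums on these lattices. The list came from a computer search. No coset was proved to be non-modular, and some cosets for $M(3/4,-1/4,3/4)$ and $M(a,1-a,a)$ were explicitly left open.

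Table \ref{tab-main} contains, by \cite{HB}, all modular rank two triples with $A$ positive definite and $b\ne0$. We decide every coset of the three lattices for all of them.

\begin{theorem}\label{thm-main}
Let $(A,B,C)$ be a triple in Table \ref{tab-main} and let $L\in\{L_1,L_2,L_3\}$. Then $f_{A,B,C,v+L}(q)$ is modular if and only if $v+L$ appears in the last column.
\end{theorem}

\begin{table}[htbp]
\caption{Modular cosets of $L_1,L_2,L_3$. A lattice listed without a condition stands for all of its cosets, and $|v|=v_1+v_2$.}\label{tab-main}
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|}
\hline
$A$&$(B_1,B_2;C)$&modular cosets\\\hline
$M(4,2,2)$&$(0,0;-\frac1{42})$, $(1,0;\frac5{42})$, $(2,1;\frac{17}{42})$&none\\\hline
$M(4,1,1)$&$(0,\frac12;\frac1{120})$, $(2,\frac12;\frac{49}{120})$&none\\\hline
$M(\frac32,\frac12,\frac32)$&$(\frac14,-\frac14;-\frac1{120})$, $(\frac14,\frac34;\frac{11}{120})$&none\\\hline
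$M(\frac43,\frac23,\frac43)$&$(0,0;-\frac1{30})$, $(-\frac13,-\frac23;\frac1{30})$&none\\\hline
$M(\frac32,1,2)$&$(0,0;-\frac5{168})$, $(-\frac12,0;\frac1{168})$, $(\frac12,1;\frac{25}{168})$&$L_1$\\\hline
$M(2,1,1)$&$(0,0;-\frac1{32})$, $(1,1;\frac7{32})$&$L_2$\\
&$(-1,\frac12;\frac18)$&$L_1$\\
&$(0,\frac12;0)$&$L_1$, $L_2$\\
&$(1,\frac12;\frac18)$&none\\\hline\hline
$M(\frac12,-\frac12,1)$&$(0,0;-\frac5{84})$, $(\frac12,0;\frac1{84})$, $(\frac12,-\frac12;\frac1{21})$&$L_1$, $L_2$, $L_3$\\\hline
$M(1,-\frac12,1)$&$(0,0;-\frac1{20})$, $(-\frac12,0;\frac1{20})$&$L_1$, $L_2$, $L_3$\\\hline
$M(1,-1,2)$&$(0,0;-\frac5{96})$, $(0,1;\frac{19}{96})$, $(-\frac12,1;\frac16)$, $(-\frac32,2;\frac{25}{24})$&$L_1$\\
&$(\frac12,0;\frac1{24})$&none\\\hline
$M(\frac34,-\frac12,1)$&$(0,0;-\frac3{56})$, $(\frac12,0;\frac1{56})$&$L_1$; $L_3$ with $v_1$ odd\\
&$(\frac14,-\frac12;\frac1{28})$&$L_1$; $L_3$ with $v_1$ even\\\hline
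$M(\frac13,-\frac13,\frac43)$&$(\frac12,0;\frac1{120})$, $(-\frac16,\frac23;\frac3{40})$&none\\\hline
$M(\frac34,-\frac14,\frac34)$&$(\frac14,-\frac14;-\frac1{80})$&$L_3$ with $|v|$ even\\
&$(\frac12,0;\frac1{80})$&$L_3$ with $|v|$ odd\\\hline
$M(a,1-a,a)$,&$(0,0;-\frac1{24})$, $(-\frac12,-\frac12;\frac1{8a}-\frac1{24})$&$L_3$ with $|v|$ odd\\
$a>\frac12$, $a\ne1$&$(\frac14,-\frac14;0)$ when $a=\frac34$&$L_3$ with $|v|$ even\\
&$(\frac12,-\frac12;\frac18)$ when $a=\frac34$&$L_3$ with $|v|$ odd\\
&all other $(x,-x;\frac{x^2}{2a}-\frac1{24})$ with $x>0$&none\\
&$(\frac a2,1-\frac a2;\frac a8-\frac1{24})$&none\\\hline
\end{tabular}
\end{table}

In particular, the cosets left open in \cite[Section 5.8]{WZ} are not modular when $A$ is positive definite. On the other hand, several of the modular cosets for $M(1,-1,2)$ and $M(1/2,-1/2,1)$ do not occur in \cite{WZ}.

For the first six matrices we can treat every lattice. Put $L_4=\{(i,j):i\equiv j\pmod 3\}$.

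\begin{theorem}\label{thm-all}
Let $(A,B,C)$ lie above the double line in Table \ref{tab-main}, and let $L$ be any proper full rank sublattice of $\Z^2$. Then $f_{A,B,C,v+L}(q)$ is modular if and only if $v+L$ appears in the last column, or $A=M(4/3,2/3,4/3)$ and $L=L_4$. Moreover, the first three matrices are the only ones in Table \ref{tab-main} for which no listed triple has a modular partial sum on any lattice.
\end{theorem}

This confirms the expectation in \cite[Section 6]{WZ} that a modular Nahm sum need not contain a modular partial sum. Finally, the list of 14 types is incomplete among singular matrices.

\begin{theorem}\label{thm-zero}
\textup{(1)} Let $A=M(1/4,1/4,1/4)$. Then $f_{A,B,C,v+L_3}(q)$ is modular for $(B;C)=(0,1/2;-1/80)$ with $|v|$ odd, and for $(B;C)=(1/4,3/4;1/80)$ with $|v|$ even.

\textup{(2)} For rational $a>0$ and odd $N\ge1$ we have
\begin{align}\label{eq-odd}
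\sum_{\substack{i,j\ge0\\N\mid2(i-j)+1}}\frac{q^{\frac a2(i-j)(i-j+1)+j}}{(q)_i(q)_j}=q^{a(N^2-1)/8}\frac{(q^{2aN^2};q^{2aN^2})_\infty^2}{(q)_\infty^2(q^{aN^2};q^{aN^2})_\infty}.
\end{align}
Hence $A=M(a,-a,a)$, $B=(a/2,1-a/2)$, $C=a/8-1/12$ give modular partial sums of weight $-1/2$ on lattices of every odd index $N\ge3$.
\end{theorem}

The case $a=N=1$ of \eqref{eq-odd} is an identity of Cao and Wang \cite[Eq.\ (3.4)]{CW}.

Section \ref{sec-pre} gathers general facts, and Section \ref{sec-zero} proves Theorem \ref{thm-zero}. In Section \ref{sec-small} we obtain Theorems \ref{thm-rank1} and \ref{thm-all} from the Serre--Stark theorem. In Section \ref{sec-large} we finish the proof of Theorem \ref{thm-main} by letting $q\to1$ tangentially. Section \ref{sec-remarks} discusses triples outside Table \ref{tab-main} and what remains open.

\section{Preliminaries}\label{sec-pre}
We need Euler's identity and the Durfee rectangle identity:
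\begin{align}\label{euler}
\sum_{n\ge0}\frac{q^{n(n-1)/2}z^n}{(q)_n}=(-z;q)_\infty,\qquad\sum_{i-j=l}\frac{q^{ij}}{(q)_i(q)_j}=\frac1{(q)_\infty}\quad(l\in\Z).
\end{align}
As usual $\eta=q^{1/24}(q)_\infty$. Fix $(A,B,C)$. For a periodic function $w$ on $\Z^r$ put
\begin{align*}
f_w:=\sum_nw(n)\frac{q^{Q(n)+C}}{(q)_n},\qquad w(n)=\sum_{\mu\in\Q^r/\Z^r}\widehat w(\mu)\ee(-\mu\T n).
\end{align*}
If $w=1_S$ is the indicator function of a periodic set $S$, we write $f_S$, and $d(S)$ denotes the density of $S$. We call $S$ \emph{modular} if $f_S$ is. If $S=v+L$ has index $N$, then $\widehat w(\mu)=\ee(\mu\T v)/N$ on the dual lattice $L^*$, and $\widehat w=0$ elsewhere.

An \emph{exponent class} is a nonempty set $E=\{n\in\Z^r:Q(n)\equiv x\pmod1\}$.

\begin{lemma}\label{lem-dissect}
If $S$ is modular and $E$ is an exponent class, then $S\cap E$ is modular.
\end{lemma}
\begin{proof}
The function $f_{S\cap E}(\tau)$ is a linear combination of the translates $f_S(\tau+k)$, $k\in\Z$.
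\end{proof}

From now on $A$ is positive definite, except in Section \ref{sec-zero}. By \cite[Theorem 2.3]{VZ}, as $\ep\searrow0$,
\begin{align}\label{eq-VZ}
f_{A,B,C}(e^{-\ep})\sim K e^{\pi^2c_A/(6\ep)}(1+a_1\ep+a_2\ep^2+\cdots),\qquad K>0.
\end{align}
The number $c_A$ depends only on $A$ and is called the effective central charge. The sum is concentrated where $q^{n_k}$ is close to $z_k$ for all $k$, where $z\in(0,1)^r$ solves $1-z_k=\prod_lz_l^{A_{kl}}$.

\begin{lemma}\label{lem-radial}
For a nonempty periodic set $S$, the expansion of $f_S(e^{-\ep})$ is $d(S)$ times \eqref{eq-VZ}. If $S$ is modular, then $f_S$ has weight zero and $a_k=0$ for all $k\ge1$.
\end{lemma}
\begin{proof}
In the proof of \cite[Theorem 2.3]{VZ}, the summation lattice matters only when the sum of a polynomial times a Gaussian over a translate of $\sqrt\ep\,\Z^r$ is replaced by an integral. For a translate of $\sqrt\ep\,L$, the same Poisson summation gives that integral divided by $[\Z^r:L]$ (compare \cite{BMRS}). A modular form of weight $k$ behaves like a constant times $\ep^{-k}e^{x/\ep}$, with exponentially small relative error. This gives the second assertion.
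\end{proof}
Hence disjoint unions of modular sets are modular, and so is the complement of one modular set in another. The next estimate is the analogue for partial sums of a bound in \cite{GZ}.

\begin{lemma}\label{lem-cusps}
Let $\alpha\in\Q$ have denominator $d$, and let $\tau=\alpha+\ii\ep/2\pi$. Then
\begin{align*}
\sum_n|q^{Q(n)}/(q)_n|=O(e^{\pi^2c_A/(6d^2\ep)}).
\end{align*}
Consequently, if $f_w$ is modular of weight zero, then $f_w(\gamma\tau)=O(q^{-c_A/24})$ as $\tau\to\ii\infty$, for every $\gamma\in\mathrm{SL}_2(\Z)$.
\end{lemma}
\begin{proof}
Put $\zeta=\ee(\alpha)$ and $p=e^{-d^2\ep}$. The factors $|1-q^k|$ with $d\nmid k$ are bounded above and away from zero. Therefore
\begin{align*}
\prod_{k=0}^{d-1}(1-q^{ld-k})=(1+O(\ep e^{-l\ep}))\prod_{k=0}^{d-1}(1-\zeta^{-k}e^{-ld\ep})=(1+O(\ep e^{-l\ep}))(1-p^l).
\end{align*}
So $|(q)_n|\asymp(p;p)_{\lfloor n/d\rfloor}$ uniformly in $n$. Splitting $n$ into classes modulo $d$, we bound the sum by finitely many Nahm sums in $p$ with the same matrix $A$. Now apply \eqref{eq-VZ}.

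For the last assertion we may assume $\gamma(\infty)=\alpha\in\Q$. Then $\gamma$ maps the point of height $y$ on a suitable vertical line to $\alpha+\ii/(d^2y)$, and the bound becomes $e^{2\pi yc_A/24}$.
\end{proof}

For $m\ge1$, let $\Theta_m$ be the space of series $\sum_{r\in\Z}\psi(r)q^{r^2/4m}$ with $\psi$ even and of period $2m$. It is stable under the weight $1/2$ action of the metaplectic group, and $\Theta_m\subseteq\Theta_{md^2}$. We quote two results.

\begin{lemma}\label{lem-SS}
\textup{(1) (Serre--Stark \cite[Theorems A and B]{SS}.)} A holomorphic modular form of weight $1/2$ on a congruence subgroup is a finite sum of series $\sum_r\psi(r)q^{\kappa r^2}$. Here each $\psi$ is even and periodic, and the $\kappa\in\Q_{>0}$ lie in distinct square classes. If the form is a cusp form, so is each of these series.

\textup{(2) (Skoruppa \cite[Satz 1.8]{Sk}.)} The space $\Theta_m$ is a direct sum of pairwise non-isomorphic irreducible modules. Each of them lies in some $\Theta_{m'}$, $m'=m/d^2$, and contains a series with leading term $q^{1/4m'}$.
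\end{lemma}
The summands in (2) are the eigenspaces of the group $\{u\bmod2m':u^2\equiv1\bmod4m'\}$ in the orthogonal complement, in $\Theta_{m'}$, of the spaces $\Theta_{m'/p^2}$. The required series is obtained by taking for $\psi$ the corresponding character, extended by zero.

\section{Partial Nahm sums for singular matrices}\label{sec-zero}
\begin{proof}[Proof of Theorem \ref{thm-zero}]
(1) Put $p=q^{1/2}$. Expanding the reciprocals of both sides of $(z;q)_\infty(zp;q)_\infty=(z;p)_\infty$ gives
\begin{align*}
\sum_{i+j=l}\frac{p^j}{(q)_i(q)_j}=\frac1{(p;p)_l}.
\end{align*}
For $B=(0,1/2)$ we have $Q=l^2/8+j/2$ with $l=i+j$. So the sum over odd $l$ equals $f_{1/2,0,-1/40,1+2\Z}(p)$. For $B=(1/4,3/4)$ we have $Q=l(l+2)/8+j/2$, and the sum over even $l$ equals $f_{1/2,1/2,1/40,2\Z}(p)$. Both are modular by \cite[Theorem 1.2]{WZ}. In both cases $Q-j/2$ is constant modulo $1$ on the range of summation. Thus Lemma \ref{lem-dissect} separates even $j$ from odd $j$.

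(2) We adapt an argument used in \cite[Section 3]{VZ} for $M(a,1-a,a)$. Let $\phi_l=\sum_{i-j=l}q^j/((q)_i(q)_j)$. For $l\ge0$, summing
\begin{align*}
\frac{q^j}{(q)_j(q)_{j+l}}+\frac{q^{j+l+1}}{(q)_j(q)_{j+l+1}}=\frac1{(q)_j(q)_{j+l+1}}-\frac1{(q)_{j-1}(q)_{j+l}}
\end{align*}
over $j\ge0$ gives $\phi_l+\phi_{-l-1}=1/(q)_\infty^2$. Pair $l$ with $-l-1$ and write $2l+1=N(2k+1)$. The left side of \eqref{eq-odd} becomes $q^{a(N^2-1)/8}(q)_\infty^{-2}\sum_{k\ge0}q^{aN^2k(k+1)/2}$. Gauss' product formula for the last sum finishes the proof.
\end{proof}

\section{Partial Nahm sums with $c_A<1$}\label{sec-small}
This section concerns the seven rank one triples and the triples above the double line in Table \ref{tab-main}. The product formulas in \cite{VZ,Wang} show that $c_A=1-6/\ell$, with $\ell$ as in Table \ref{tab-classes}. Forms of weight $1/2$ were used in a similar spirit by Eholzer and Skoruppa \cite{ES} to identify conformal characters.

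\begin{lemma}\label{lem-theta}
Let $S$ be a modular periodic set. Every exponent in $\eta f_S$ has the form $r^2/4m$ with integers $r$ and $m\le\ell$. The coefficient $\psi_S(r)$ of $q^{r^2/4\ell}$ $(r\ge1)$ extends to an even function of period $2\ell$, and
\begin{align}\label{eq-psi}
\sum_{r\bmod2\ell}\psi_S(r)=0,\qquad\sum_{r\bmod2\ell}\psi_S(r)\cos\frac{\pi r}\ell=\sqrt{2\ell}\,K\,d(S).
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lem-cusps}, all modular transforms of $\eta f_S$ are $O(q^{1/4\ell})$. Decompose this cusp form as in Lemma \ref{lem-SS}(1). Each part lies in some $\Theta_m$. Transforms of different parts have no exponent in common, so the module generated by each part consists of series which are $O(q^{1/4\ell})$. By Lemma \ref{lem-SS}(2), $\eta f_S$ is therefore a sum of cusp forms from the spaces $\Theta_m$ with $m\le\ell$.

Since $\ell$ is squarefree or four times a squarefree number, the terms with $m$ in the square class of $\ell$ all lie in $\Theta_\ell$. This gives the periodicity. Vanishing at the cusp $0$ gives the first equation in \eqref{eq-psi}.

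Let $\Sigma$ be the second sum in \eqref{eq-psi}. By Poisson summation, at $q=e^{-\ep}$ we have $\eta f_S=\sqrt{\pi/(\ell\ep)}\,e^{-\pi^2/(\ell\ep)}(\Sigma+o(1))$, since the terms with $m<\ell$ are exponentially smaller. Compare this with Lemma \ref{lem-radial} and $\eta\sim\sqrt{2\pi/\ep}\,e^{-\pi^2/(6\ep)}$.
\end{proof}

For each exponent class $E$, the minimum of $Q(n)+C+1/24$ over $n\in E\cap\Z_{\ge0}^r$ has the form $r_0^2/4\ell$. Table \ref{tab-classes} lists one value $r_0$ for each class. The minimum is attained twice in the cases marked $*$, and once otherwise. The congruence $r^2\equiv r_0^2\pmod{4\ell}$ has eight solutions modulo $2\ell$ in the cases marked $\dagger$, and four otherwise.

\begin{table}[htbp]
\caption{Exponent classes for $c_A=1-6/\ell$}\label{tab-classes}
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|}
\hline
$A$&$\ell$&$B$: values of $r_0$\\\hline
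$2$&10&$0$: 1;\quad $1$: 3\\
$1$&12&$0$: 1, 5;\quad $\frac12$: 2;\quad $-\frac12$: $2^*$\\
$\frac12$&15&$0$: 1, 4;\quad $\frac12$: 2, 7\\\hline
$M(4,2,2)$&14&$(0,0)$: 1;\quad $(1,0)$: 3;\quad $(2,1)$: 5\\
$M(4,1,1)$&20&$(0,\frac12)$: 2;\quad $(2,\frac12)$: 6\\
$M(\frac32,\frac12,\frac32)$&30&$(\frac14,-\frac14)$: 2, 8;\quad $(\frac14,\frac34)$: 4, 14\\
$M(\frac43,\frac23,\frac43)$&30&$(0,0)$: $1^\dagger$, $9^*$;\quad $(-\frac13,-\frac23)$: $7^\dagger$, $3^*$\\
$M(\frac32,1,2)$&21&$(0,0)$: 1, 8;\quad $(-\frac12,0)$: 2, 5;\quad $(\frac12,1)$: 4, 11\\
$M(2,1,1)$&24&$(0,0)$: 1, 7;\ \ $(1,1)$: 5, 13;\ \ $(1,\frac12)$: 4;\ \ $(-1,\frac12)$: $4^*$;\ \ $(0,\frac12)$: $2^\dagger$\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem-density}
Let $S$ be modular, let $E$ be an exponent class, and put $\delta=d(S\cap E)/d(E)$. Then $\delta\in\{0,1\}$ if $E$ is unmarked in Table \ref{tab-classes}, and $\delta\in\{0,\frac12,1\}$ otherwise.
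\end{lemma}
\begin{proof}
By Lemma \ref{lem-dissect}, $E$ is modular and we may assume $S\subseteq E$. Then $\psi_S$ and $\psi_E$ are supported on the solutions of $r^2\equiv r_0^2\pmod{4\ell}$. If there are four solutions, evenness and the first equation in \eqref{eq-psi} make $\psi_S$ proportional to $\psi_E$. The second equation then gives $\delta=\psi_S(r_0)/\psi_E(r_0)$. The denominator is the number of times the minimum is attained.

In the three cases marked $\dagger$, the solutions are $\pm r_0,\pm r_1,\pm(\ell-r_0),\pm(\ell-r_1)$, where
\begin{align*}
(\ell,r_0,r_1)=(24,2,10),\quad(30,1,11),\quad(30,7,13).
\end{align*}
The numbers $\cos(\pi r_0/\ell)$ and $\cos(\pi r_1/\ell)$ are Galois conjugates of different absolute values, so they are linearly independent over $\Q$. Hence \eqref{eq-psi} gives
\begin{align}\label{eq-dagger}
\psi_S(r_1)-\psi_S(\ell-r_1)=\delta\big(\psi_E(r_1)-\psi_E(\ell-r_1)\big).
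\end{align}
The series $q^{-r_0^2/4\ell}\eta f_E$ begin with $1+q-q^2$, $1-q+q^3$ and $1+q-q^2$, respectively. So the right side is $2\delta$, $-2\delta$ and $2\delta$, while the left side is an integer.
\end{proof}

\subsection{The rank one case}
\begin{proof}[Proof of Theorem \ref{thm-rank1}]
The listed sums are modular by \cite[Theorem 1.2]{WZ}. Conversely, let $S=v+N\Z$ be modular. Convergence forces $A>0$, and Lemma \ref{lem-radial} gives $a_k=0$ for all $k$. These equations are solved in \cite[Section 3]{VZ}, following \cite{Zagier}: for $A>0$ they hold only for Zagier's seven triples.

Now apply Lemma \ref{lem-density}. For $(A,B)=(2,0),(2,1),(1,1/2)$ there is a single unmarked class, so $S=\Z$, which is excluded. For $(1,-1/2)$ we get $d(S)=1/2$. In the other three cases the classes are $2\Z$ and $1+2\Z$, and $S$ must be one of them.
\end{proof}

We now prove Theorem \ref{thm-all}. The cosets listed for $M(3/2,1,2)$ and $M(2,1,1)$ are modular by \cite[Sections 5.4 and 5.5]{WZ}. Below, $S=v+L$ is a modular coset of index $N\ge2$.

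\subsection{The cases $(4,2,2)$, $(4,1,1)$, $(3/2,1,2)$ and $(3/2,1/2,3/2)$}
By Lemma \ref{lem-density}, $S$ is a union of exponent classes. For the first two matrices there is only one class, so no such $S$ exists. For the third, the classes are the cosets of $L_1$. For the fourth there are two classes, and translation by $(2,0)$ interchanges them. So $N=2$ and $(2,0)\notin L$, which is impossible.

\subsection{The case $(2,1,1)$}
For $B=(0,0),(1,1)$ the classes are the cosets of $L_2$, and for $B=(1,1/2)$ there is only one class. These classes are unmarked, so we conclude as above. In the two remaining cases Lemma \ref{lem-density} gives $N=2$. Passing to the complement if necessary, we may assume $S=L$.

Let $B=(-1,1/2)$. The coefficient of $q^{7/6}$ in $\eta f_S$ is $1_S(0,1)-1$. It vanishes by Lemma \ref{lem-theta}, because $7/6=r^2/4m$ forces $42\mid m$. Hence $L=L_1$.

Let $B=(0,1/2)$. The only lattice of index two besides $L_1,L_2$ is $\{i\equiv j\bmod2\}$. For it, $\eta f_S=q^{1/24}(1-q-q^2+\cdots)$. Thus $\psi_S(10)=\psi_S(14)$, contradicting \eqref{eq-dagger}.

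\subsection{The case $(4/3,2/3,4/3)$}
The class $E$ marked $\dagger$ is $L_4$ for $B=(0,0)$, and $(1,0)+L_4$ for $B=(-1/3,-2/3)$. The other class is its complement.

By Lemma \ref{lem-theta}, $\eta f_S$ has no term $q^{k/120}$ with $k=241$, $721=7\cdot103$, $409$ or $649=11\cdot59$. For $B=(0,0)$ the first two of these coefficients are
\begin{align*}
1_S(1,1)-1_S(0,0),\qquad1_S(3,0)+1_S(0,3)-2\cdot1_S(1,1).
\end{align*}
For $B=(-1/3,-2/3)$ the last two are
\begin{align*}
1_S(2,1)-1_S(1,0),\qquad1_S(2,1)-1_S(0,2).
\end{align*}
In either case $1_S$ is constant on a subset of $E$ whose differences generate $L_4$. So $S\cap E$ is not a coset of a sublattice of index two in $L_4$. By Lemma \ref{lem-density}, either $S\supseteq E$, or $S\cap E=\emptyset$ and $d(S)=1/3$. Both possibilities force $L=L_4$.

Conversely, $E$ and its complement are modular. It remains to show that the two cosets in the complement have equal sums. (Sums of this kind are familiar from the three-state Potts model \cite{KKMM}.) For $B=(0,0)$ this follows by symmetry. In general, let $F_k(x,y)$ be the sum over $i-j\equiv k\pmod3$ with $B=(x,y)$ and $C=0$. Shifting $i$ or $j$ gives
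\begin{align*}
F_k(x,y)-F_k(x+1,y)&=q^{x+2/3}F_{k-1}(x+\tfrac43,y+\tfrac23),\\
F_k(x,y)-F_k(x,y+1)&=q^{y+2/3}F_{k+1}(x+\tfrac23,y+\tfrac43).
\end{align*}
Use the first relation at $(-1,0)$, and the second at $(-1,-1)$ and $(-\frac13,-\frac23)$. We obtain
\begin{align*}
q^{1/3}\big(F_k(-1,-1)-F_k(0,0)\big)=F_{k+1}(-\tfrac13,\tfrac13)+F_{k-1}(\tfrac13,\tfrac23)=F_{k+1}(-\tfrac13,-\tfrac23).
\end{align*}
The left side is even in $k$. Hence $F_0=F_2$ at $(-\frac13,-\frac23)$, as required.

For the last assertion of Theorem \ref{thm-all}, every matrix below the double line except $M(1/3,-1/3,4/3)$ occurs in \cite{WZ}. For that matrix and $B=(1/2,0)$ we have $Q=l(l+3)/6+j(j+1)/2$ with $l=i-j$. So $L_4$ is an exponent class, and it is modular by Lemma \ref{lem-dissect}. This completes the proof of Theorem \ref{thm-all}.

\section{Partial Nahm sums with $c_A\ge1$}\label{sec-large}
\subsection{A criterion for non-modularity}
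Let $\Delta=\{(\alpha,\beta):\alpha,\beta\ge0,\ \alpha+\beta\le\frac12\}$. We call $\alpha$, $\beta$ and $\frac12-\alpha-\beta$ the \emph{angles} of a point of $\Delta$. An interior point corresponds to the number $z$ in the upper half-plane with $\arg z=2\pi\alpha$ and $\arg(1-z)=-2\pi\beta$. Put
\begin{align*}
V(\alpha,\beta):=D(z)=\im\Li_2(z)+\log|z|\arg(1-z).
\end{align*}
This is the volume of an ideal tetrahedron, and the following facts are standard (see \cite{FG,Zagier}). The function $V$ is strictly concave in the interior of $\Delta$, is symmetric in the three angles, and extends continuously by zero to the boundary. Its maximum is $V_*=V(\frac16,\frac16)$, and $V(\frac1{12},\frac1{12})=\frac23V_*$.

For $\nu\in\Q^2$ define
\begin{align*}
\Vol(\nu):=\max\{V(\alpha_1,\beta_1)+V(\alpha_2,\beta_2):(\alpha_k,\beta_k)\in\Delta,\ A\alpha+\beta=\nu\},
\end{align*}
with $\max\emptyset=-\infty$. If $\Vol(\nu)>V_*$, both maximizing points are interior. Concavity gives $V(\frac1{24},\frac1{24})>\frac13V_*$, and hence the following test.
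\begin{align}\label{eq-test}
\parbox{0.82\textwidth}{If $\nu=A\alpha+\beta$, where one point $(\alpha_k,\beta_k)$ has all angles $\ge\frac1{12}$ and the other has all angles $\ge\frac1{24}$, then $\Vol(\nu)>V_*$.}
\end{align}
The largest possible value $2V_*$ is taken only at $\nu_*:=A(\frac16,\frac16)\T+(\frac16,\frac16)\T$.

For a periodic function $w$ on $\Z^2$ put
\begin{align*}
g_\nu(q):=\sum_{m\in\Z^2}\widehat w(\nu+Am)\,\ee(B\T m)\frac{q^{\frac12m\T Am+\nu\T m}}{(q)_m}.
\end{align*}
We call $\nu$ \emph{active} if $g_\nu\ne0$ and $\Vol(\nu)>V_*$. Active points lie in a bounded part of the lattice $\Lambda$ generated by $A\Z^2$ and the support of $\widehat w$. So there are finitely many.

\begin{lemma}\label{lem-volume}
Suppose that $f_w$ is modular of weight zero and that active points exist. Let $\mathcal N$ be the set of active points of largest volume.

\textup{(1)} We have $|\mathcal N|\ge2$.

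\textup{(2)} If $\mathcal N=\{\nu,\nu'\}$, then $g_\nu=\kappa q^\rho g_{\nu'}$ for some constants $\kappa,\rho$.

\textup{(3)} If in addition $A_{11}=A_{22}$ and $\nu'=(\nu_2,\nu_1)$, then
\begin{align*}
\ee(B_1t_1+B_2t_2)g_\nu+\ee(B_1t_2+B_2t_1)g_{\nu'}=0
\end{align*}
for some $t\in\mathbb C^2$ with $0<\re t_k<\frac12$ and
\begin{align}\label{eq-critical}
\log(1-\ee(t_k))=2\pi\ii(At-\nu)_k\qquad(k=1,2).
\end{align}
\end{lemma}

Maximizing volume over angles is the method of Casson and Rivin \cite{FG}. Fang \cite{Fang} applies it, with the same threshold $V_*$, to construct solutions of Nahm's equations. Asymptotic expansions whose coefficients are series in a dual variable $\tq$ appear in the work of Garoufalidis and Zagier \cite{GZ2}.

\begin{proof}
Fix $\sigma$ with $\im\sigma>0$. Let $T\to\infty$ through multiples of a fixed integer, divisible by the level of $f_w$ and by twice a common denominator of $\Lambda$. Put
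\begin{align*}
X=T-\sigma,\qquad\tau=1/X,\qquad\tq^{\,x}=\ee(x\sigma).
\end{align*}
Then $f_w(\tau)=f_w(-1/\sigma)$ does not depend on $T$. By the transformation law of $\eta$,
\begin{align}\label{eq-small}
\sum_{n\ge0}w(n)q^{Q(n)}(q^{n_1+1};q)_\infty(q^{n_2+1};q)_\infty=q^{-C}(q)_\infty^2f_w=O(T).
\end{align}
We compute the left side in another way.

Let $V_0$ be the volume of the points of $\mathcal N$. Choose $V_1\in(V_*,V_0)$ larger than the volume of every other active point. We call a quantity \emph{negligible} if its absolute value is at most $e^{T(V_1+o(1))/2\pi}$. Note that $D(\ee(x))\le V_*$ for all $x$, and $D(\ee(x))\le0$ for $\frac12\le x\le1$. So we can choose $I=[\delta,\frac12-\delta]$ such that
\begin{align}\label{eq-I}
V_*+D(\ee(x))<V_1\quad\text{for all $x\in[0,1]$ outside the interior of $I$.}
\end{align}
We also take $\delta$ so small that the maximizing $\alpha$ of each $\nu\in\mathcal N$ is interior to $I^2$.

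\emph{Step 1: the summand.} For $0<\re t<1$, the integral formula for Faddeev's quantum dilogarithm (see the appendix of \cite{AK}) reads
\begin{align*}
\Psi(t):=\frac{(q\,\ee(t);q)_\infty}{(\tq\,\ee(Xt);\tq)_\infty}=\exp\int\frac{e^{(2t-1+\tau)u}}{4\sinh u\,\sinh\tau u}\frac{du}u.
\end{align*}
The contour is the real line, indented above $0$. Insert $e^{\tau u}/\sinh\tau u=1/(\tau u)+1+O(|\tau u|)$ and evaluate the two main terms by residues. This gives
\begin{align}\label{eq-Psi}
\Psi(t)=\exp\Big(\frac X{2\pi\ii}\Li_2(\ee(t))\Big)(1-\ee(t))^{-1/2}\big(1+O(T^{-1})\big),
\end{align}
uniformly when $\re t$ stays in a compact subset of $(0,1)$ and $\im t$ is bounded below.

For an integer $n\ge0$ write $n/X=m+t$ with $m\in\Z_{\ge0}$ and $0\le\re t<1$. Then $0\le\im t\ll(m+1)/T$, and
\begin{align*}
(q^{n+1};q)_\infty=(\tq^{\,m+1};\tq)_\infty\Psi(t).
\end{align*}
It follows that $|(q^{n+1};q)_\infty|\le e^{O(T)}$ for all $n$, and that
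\begin{align*}
|(q^{n+1};q)_\infty|\le e^{T(D(\ee(\re t))+o(1))/2\pi}\qquad(m\le T^{2/3}).
\end{align*}
Indeed, when $\re t$ is within $\delta'$ of $0$ or $1$, we first remove $O(\delta'T)$ factors of modulus at most $2$ and then apply \eqref{eq-Psi}. Here $\delta'$ may be arbitrarily small.

Use this notation in both coordinates. Since $|q^{Q(n)}|\ll e^{-\kappa_0|m|^2}$ for some $\kappa_0>0$, the terms of \eqref{eq-small} with $|m|>T^{2/3}$ have a negligible sum. By \eqref{eq-I}, so do the remaining terms with $\re t\notin I^2$. Furthermore,
\begin{align*}
w(n)q^{Q(n)}=\ee(B\T m)\,\tq^{\,\frac12m\T Am}\,\ee\big(\tfrac X2t\T At+B\T t\big)\sum_{\nu\in[0,1)^2}\widehat w(\nu+Am)\ee(-\nu\T n).
\end{align*}

\emph{Step 2: from sums to integrals.} Let $\varphi$ be holomorphic near a rectangle $\mathcal R=[x_0,x_1]+\ii[-T,T]$, where $x_0,x_1\in\frac12+\Z$. Integrate $\varphi(x)/(\ee(x)-1)$ around $\mathcal R$, and expand the kernel in finite geometric series on the upper and lower halves. For each integer $R\ge1$ we get
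\begin{align*}
\sum_{x_0<n<x_1}\varphi(n)=\sum_{|l|\le R}\int_{x_0}^{x_1}\varphi(x)\ee(lx)\,dx+O\Big(\int_{\partial\mathcal R}|\varphi(x)|e^{-2\pi R|\im x|}|dx|\Big).
\end{align*}
For fixed $m$ and $\nu\in[0,1)^2$, apply this to $\Psi(t_1)\Psi(t_2)\ee(\frac X2t\T At+B\T t-\nu\T n)$ on the range $\re t_1\in I$.

By \eqref{eq-Psi}, $|\varphi(x)|\ll|\varphi(\re x)|e^{\kappa_1|\im x|}$ with $\kappa_1$ independent of $T$ and $m$. So for a large fixed $R$ the horizontal sides are negligible. The vertical sides are negligible by \eqref{eq-I}. In the variable $t_1$, the path of integration lies within $o(1)$ of $I$, so moving it onto $I$ causes a negligible error, again by \eqref{eq-I}. Repeat the argument in the second variable.

We have $\ee(-X\nu\T m)=\tq^{\,\nu\T m}$ for $\nu\in\Lambda$. Sum over $m$, and restore the negligible tail $|m|>T^{2/3}$. Then \eqref{eq-small} shows that
\begin{align}\label{eq-factor}
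\sum_{\nu\in\Lambda\cap[-R,R+1)^2}g_\nu(\tq)J_\nu\quad\text{is negligible},
\end{align}
where
\begin{align*}
J_\nu=\int_{I^2}\Psi(t_1)\Psi(t_2)\,\ee\big(X(\tfrac12t\T At-\nu\T t)+B\T t\big)\,dt.
\end{align*}
We may assume that the range of summation contains $\mathcal N$.

\emph{Step 3: the integrals.} By \eqref{eq-Psi}, the exponential part of the integrand is $e^{XW_\nu(t)}$, where
\begin{align*}
W_\nu(t)=\frac1{2\pi\ii}\sum_k\Li_2(\ee(t_k))+2\pi\ii\big(\tfrac12t\T At-\nu\T t\big).
\end{align*}
For $t=\alpha+\ii y$ with $\alpha\in I^2$ put
\begin{align*}
h(\alpha,y):=2\pi\re W_\nu(t)=\sum_k\im\Li_2(\ee(t_k))+4\pi^2y\T(\nu-A\alpha).
\end{align*}
The derivative of $\im\Li_2(\ee(t_k))$ in $y_k$ is $2\pi\arg(1-\ee(t_k))$. It increases from $-4\pi^2(\frac12-\alpha_k)$ to $0$, with positive derivative. Thus $h$ is strictly convex in $y$. By harmonicity, its Hessian in $\alpha$ is negative definite. Moreover, with $\beta=\nu-A\alpha$, we have $\inf_yh=V(\alpha_1,\beta_1)+V(\alpha_2,\beta_2)$ if both points lie in $\Delta$, and $\inf_yh=-\infty$ otherwise.

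For any $y$ we may replace $I^2$ by $I^2+\ii y$ together with the sides $\partial(I^2)+\ii[0,1]y$. On the sides, convexity and \eqref{eq-I} give $h\le\max(V_1,h(\alpha,y))$.

If $\Vol(\nu)<V_1$, the minimax theorem provides $y$ with $h(\alpha,y)<V_1$ on $I^2$. So $J_\nu$ is negligible. This disposes of every $\nu\notin\mathcal N$ with $g_\nu\ne0$.

If $\nu\in\mathcal N$, let $\alpha$ be the maximizing vector and let $y$ minimize $h(\alpha,\cdot)$. Then $t_\nu=\alpha+\ii y$ is a critical point of $h$, hence of $W_\nu$. This is \eqref{eq-critical}. On the shifted contour, $h$ takes its maximum $V_0$ only at $t_\nu$, and this maximum is non-degenerate. The saddle point method gives
\begin{align*}
J_\nu\sim c_\nu T^{-1}\ee(B\T t_\nu)e^{XW_\nu(t_\nu)},
\end{align*}
where $c_\nu\ne0$ depends only on $A$ and $\nu$.

\emph{Step 4: conclusion.} Now \eqref{eq-factor} shows that, for every $\sigma$,
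\begin{align*}
\sum_{\nu\in\mathcal N}c_\nu\,\ee(B\T t_\nu)\,g_\nu(\tq)\,e^{(T-\sigma)W_\nu(t_\nu)}=o(e^{TV_0/2\pi}),
\end{align*}
although each $W_\nu(t_\nu)$ has real part $V_0/2\pi$. A single nonzero term cannot satisfy this, which proves (1). Two terms must have equal absolute values for all $\sigma$. Their quotient is then independent of $\sigma$, which proves (2). In case (3), symmetry shows that $t_{\nu'}$ is $t_\nu$ with its coordinates interchanged, that $c_\nu=c_{\nu'}$, and that the critical values agree. This proves (3).
\end{proof}

We now prove Theorem \ref{thm-main} for the matrices below the double line. Unless stated otherwise, $w$ is the indicator function of $v+L$. When we locate active points $\nu=A\alpha+\beta$, all six angles may be assumed positive.

\subsection{The cases $(1/2,-1/2,1)$ and $(1,-1/2,1)$}
Both cosets of $L_1$ are modular by \cite[Sections 5.3 and 5.6]{WZ}. On the coset where $B_2-i/2\in\Z$, the quantity $Q-j/2$ is constant modulo $1$. So Lemma \ref{lem-dissect} separates the two parities of $j$.

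On the other coset, insert the sign $(-1)^j$ and sum over $j$ by \eqref{euler}. This produces the factor $(q^{1/2+B_2-i/2};q)_\infty=0$, so the two parities of $j$ contribute equally. Thus all cosets of $L_3$ are modular, and so are their unions.

\subsection{The case $(1,-1,2)$}
An active point lies in $\frac12\Z^2$ and satisfies
\begin{align*}
\nu_1=\alpha_1+\beta_1-\alpha_2\in(-\tfrac12,\tfrac12),\qquad\nu_1+\nu_2=\beta_1+\alpha_2+\beta_2\in(0,1).
\end{align*}
So it equals $(0,\frac12)$. This point passes the test \eqref{eq-test} with $\alpha=(\frac18,\frac14)$, $\beta=(\frac18,\frac18)$. For $L=L_2,L_3$, the series $g_\nu$ has the constant term $\widehat w(0,\frac12)\ne0$. Lemma \ref{lem-volume}(1) therefore excludes these lattices.

If $B_1=0$, the cosets of $L_1$ are the exponent classes, so they are modular. In the other cases, \eqref{euler} shows that the difference of the two coset sums is
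\begin{align*}
q^C\sum_{j\ge0}\frac{q^{j^2+B_2j}}{(q)_j}(q^{1/2+B_1-j};q)_\infty.
\end{align*}
It vanishes for $B_1=-\frac12,-\frac32$, as observed in \cite{WZ}. For $B_1=\frac12$ it equals $\eta$, whose weight is not zero, so neither coset is modular.

\subsection{The case $(3/4,-1/2,1)$}
The listed cosets are modular by the identities in \cite[Section 5.1]{WZ}. (For $B=(0,0)$ the table there prints $v=(0,1)$, while the corresponding identity has $v=(1,1)$.)

Let $L=L_3$ and $v_1\equiv2B_2\pmod2$. An active point lies in $\frac14\Z\times\frac12\Z$. From $\nu_2=\alpha_2+\beta_2-\frac12\alpha_1\in(-\frac14,\frac12)$ we get $\nu_2=0$ and $\beta_2<\frac12\alpha_1$. Then $2\nu_1=\alpha_1+2\beta_1+\beta_2\in(0,1)$, so $\nu=(\frac14,0)$. This point passes \eqref{eq-test} with $\alpha=(\frac16,\frac1{24})$, $\beta=(\frac7{48},\frac1{24})$.

In $g_\nu$ only odd $m_1$ occur, with exponent $\frac14m_1(m_1+1)+\frac12(m_2-\frac12m_1)^2$. The minimum is attained at $(1,0)$ and $(1,1)$, and the corresponding coefficient is
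\begin{align*}
\tfrac14(-1)^{v_2}\ee(B_1)\big(1+(-1)^{v_1}\ee(B_2)\big)\ne0.
\end{align*}
By Lemma \ref{lem-volume}(1), these cosets are not modular. Each coset of $L_2$ is the union of a modular and a non-modular coset of $L_3$, so it is not modular either.

\subsection{The case $(1/3,-1/3,4/3)$}
Write $l=m_1-m_2$, so that $Am\equiv(l/3,-l/3)\pmod{\Z^2}$.

Let $L=L_1$ or $L_3$, and take $\nu=\nu_*=(\frac16,\frac13)$. The terms of $g_\nu$ are those with $l\equiv1\pmod3$. Their exponent $l(l+1)/6+m_2(m_2+1)/2$ has a unique minimum, at $m=(1,0)$. So $\mathcal N=\{\nu_*\}$, and no coset is modular.

Let $L=L_2$. An active point satisfies $\nu_1+\nu_2=\beta_1+\alpha_2+\beta_2\in(0,1)\cap\frac12\Z$ and $\nu_1=\frac13(\alpha_1-\alpha_2)+\beta_1\in(-\frac16,\frac12)\cap\frac13\Z$. The only candidates are $\nu=(0,\frac12)$ and $\nu'=(\frac13,\frac16)$. The second passes \eqref{eq-test} with $\alpha=(\frac1{12},\frac1{12})$, $\beta=(\frac13,\frac1{12})$. The term $m=(0,0)$ of $g_\nu$ and the terms $m=(0,1),(2,0)$ of $g_{\nu'}$ give
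\begin{align*}
g_\nu=\kappa+O(q),\qquad g_{\nu'}=q^{5/6}\big(\kappa'+\kappa''q^{1/2}+O(q)\big),\qquad\kappa\kappa'\kappa''\ne0.
\end{align*}
By Lemma \ref{lem-volume}(1) and (2), no coset is modular.

\subsection{The case $(3/4,-1/4,3/4)$}
The listed cosets are modular by \cite[Theorem 1.4]{WZ}. For both vectors $B$ and all $k\in\Z^2$,
\begin{align*}
Q(v+2k)-Q(v)\equiv\tfrac12(k_1+k_2)(1+|v|+4B_1)\pmod1.
\end{align*}
For the cosets of $L_3$ which are not listed, the last factor is odd. Then $f_{v+L_3}(\tau+1)$ is a nonzero multiple of $f_w$, where now $w(v+2k)=(-1)^{k_1+k_2}$ and $w=0$ off the coset. At $\nu_*=(\frac14,\frac14)$, the series $g_{\nu_*}$ has the constant term $\widehat w(\nu_*)=\frac14\ee(|v|/4)$. So $\mathcal N=\{\nu_*\}$, and these cosets are not modular. Each coset of $L_1$ or $L_2$ consists of one modular and one non-modular coset of $L_3$.

\subsection{The case $(a,1-a,a)$}
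The listed cosets are modular by \cite[Section 5.7]{WZ}. Conversely, let $v+L$ be modular. For every $B$ in the table we have $B_1+B_2\in\Z$.

An active point satisfies $\nu_1+\nu_2=\alpha_1+\beta_1+\alpha_2+\beta_2\in(0,1)\cap\frac12\Z$. So it has the form $\nu(s)=(\frac14+s,\frac14-s)$. Grouping terms by $l=m_1-m_2$, we get
\begin{align}\label{eq-gs}
g_{\nu(s)}=\sum_{l\in\Z}u_s(l)\,q^{al^2/2+sl}P_l,\qquad u_s(l):=\ee(B_1l)\,\widehat w(\nu(s+al)),
\end{align}
where
\begin{align*}
P_l=P_{-l}=\sum_{m_1-m_2=l}\frac{q^{m_1m_2+(m_1+m_2)/4}}{(q)_m}=q^{|l|/4}(1+O(q)).
\end{align*}
Note that $\widehat w(\nu(x))=0$ unless $x\equiv\pm\frac14\pmod1$. At least one of $\widehat w(\nu(\pm\frac14))$ is nonzero. Both are nonzero only for $L=L_3$, and then they equal $\frac14(-1)^{v_1}$ and $\frac14(-1)^{v_2}$.

Let $d$ be the denominator of $a$. An active $\nu(s)$ has $s\in\pm\frac14+\frac1d\Z$. The least positive element of this set is $s_0=1/\mathrm{lcm}(4,d)$.

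By symmetry and strict concavity, $\Vol(\nu(s))$ is even, and it decreases strictly in $|s|$ as long as it exceeds $V_*$. Apply \eqref{eq-test} with $\alpha_2=\beta_2=\frac1{24}$ and $\{\alpha_1,\beta_1\}=\{\frac13,\frac1{12}\}$. It gives
\begin{align}\label{eq-range}
\Vol(\nu(s))>V_*\quad\text{for}\quad|s|\le\tfrac1{24}\max(a+3,\,7a-3).
\end{align}
In particular, Lemma \ref{lem-volume}(1) forces
\begin{align}\label{eq-g0}
g_{\nu(0)}=0.
\end{align}

(1) \emph{Suppose $a\ne3/4,5/4$.} Then either $s_0\le\frac18$, or $s_0=\frac14$ and $a\ge\frac32$. So $s_0$ lies in the range \eqref{eq-range}.

The exponents $al^2/2+s_0l+|l|/4$ increase strictly along $l=0,-1,1,-2,2,\dots$. Hence a combination of the series $q^{al^2/2+s_0l}P_l$ vanishes only if all its coefficients do. At least one of $u_{\pm s_0}$ is not identically zero. So Lemma \ref{lem-volume} gives $\mathcal N=\{\nu(s_0),\nu(-s_0)\}$ and
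\begin{align}\label{eq-u}
\ee\big((B_1-B_2)(t_1-t_2)\big)u_{s_0}(l)=-u_{-s_0}(-l)\qquad(l\in\Z).
\end{align}
Take $l$ for which both sides are nonzero. We conclude that $L=L_3$ and $|z_1/z_2|^{B_1-B_2}=1$, where $z_k=\ee(t_k)$.

If $|z_1|=|z_2|$, then \eqref{eq-critical} gives $|1-z_k|=|z_k|$. As both points lie in the upper half-plane, $t_1=t_2$. Then \eqref{eq-critical} gives $s_0=0$, which is false. Hence $B_1=B_2$, so $B=(0,0)$ or $(-\frac12,-\frac12)$. Now \eqref{eq-u} says that $|v|$ is odd, as claimed.

(2) \emph{Suppose $a=3/4$ or $5/4$.} By \eqref{eq-gs} and \eqref{eq-g0}, $u_0(1)+u_0(-1)=0$. This means that
\begin{align*}
L=L_3,\qquad k:=4B_1\in\Z,\qquad|v|\equiv k+1\pmod2.
\end{align*}
It remains to treat $B=(k/4,-k/4)$ with $k\ge1$. Put
\begin{align*}
p_l:=\sum_{i-j=l}\frac{(-1)^jq^{ij}}{(q)_i(q)_j}=(-1)^lp_{-l},\qquad G_k:=\sum_{l\equiv k+1\ (2)}q^{al^2/2+kl/4}p_l.
\end{align*}
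By \eqref{euler}, $2f_{v+L}$ is the sum of $\pm q^CG_k$ and a theta series divided by $\eta$. So $q^CG_k$ is modular of weight zero. Also by \eqref{euler},
\begin{align*}
\Pi(Z):=\sum_lq^{l^2/2}p_lZ^l=(-q^{1/2}Z;q)_\infty(q^{1/2}/Z;q)_\infty.
\end{align*}

(2a) \emph{Let $a=3/4$.} The relation $(1+q^{1/2}Z)\Pi(qZ)=(1-q^{-1/2}/Z)\Pi(Z)$ gives $(1-q^l)p_l=p_{l-1}+q^lp_{l+1}$. Therefore $H_k:=(-1)^{k+1}G_k$ satisfies, for all $k\in\Z$,
\begin{align*}
H_{k+4}=H_k+q^{(2k+3)/8}H_{k+3}+q^{-(2k+5)/8}H_{k+1},\qquad H_{-k}=(-1)^{k+1}H_k.
\end{align*}
We have $H_0=0$. The identities in \cite[Section 5.7]{WZ} and the pentagonal number theorem give
\begin{align*}
H_1=\frac1{(q)_\infty}\sum_{n\in\Z}\big(q^{6n^2+n}-q^{6n^2+5n+1}\big)=1.
\end{align*}
The recurrence at $k=-2,-1$ now yields $H_2=q^{-1/8}$ and $H_3=2$. By induction, for $k\ge3$ the function $H_k$ is a Laurent polynomial in $q^{1/8}$ with nonnegative coefficients, and it has a term of nonnegative degree. Since $C=(k^2-1)/24>0$, the function $q^CG_k$ is a non-constant finite sum of powers of $q$. Its expansion at $q=e^{-\ep}$ is then a non-constant power series in $\ep$, which is impossible for a modular function. Hence $k\le2$, as claimed.

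(2b) \emph{Let $a=5/4$.} We derive a contradiction. First, $G_k\ne0$. Indeed, $|5l+k|$ attains its minimum over $l\equiv k+1\pmod2$ either once, or at $l=-k/5\pm1\le0$. In the latter case the two series $p_l$ have the same constant term.

Let $q=e^{-\ep}$. Since $q^{l^2/8}=\sqrt{2/(\pi\ep)}\int_{\mathbb R}e^{\ii lx-2x^2/\ep}dx$, we have
\begin{align*}
|G_k|\le\max_\pm\sqrt{2/(\pi\ep)}\int_{\mathbb R}|\Pi(\pm q^{k/4}e^{\ii x})|\,e^{-2x^2/\ep}dx.
\end{align*}
After removing finitely many bounded factors from $\Pi$, we expand its logarithm in powers of $e^{\pm\ii x}$. Uniformly in $x$, this gives $\ep\log|\Pi|\le-\frac12\re\Li_2(e^{2\ii x})+o(1)$. The main term is even and has period $\pi$. On $[0,\pi]$ it equals $-\frac{\pi^2}{12}+\frac{\pi x}2-\frac{x^2}2$. After subtracting $2x^2$, its maximum is $-7\pi^2/120$. Thus $F:=\eta q^CG_k$ satisfies
\begin{align}\label{eq-decay}
|F(e^{-\ep})|\le\exp\big((-9\pi^2/40+o(1))/\ep\big).
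\end{align}

Here $c_A=1$, so $F$ is holomorphic at the cusps by Lemma \ref{lem-cusps}. Its exponents are congruent to $(5l+k)^2/40$ modulo $1$, with $5l+k$ odd. By Lemma \ref{lem-SS}(1),
\begin{align*}
F=\sum_b\sum_{r\in\Z}\psi_b(r)q^{br^2/40},
\end{align*}
where $b\equiv1\pmod8$ is squarefree and $\psi_b$ is even, periodic and rational-valued. Moreover, $\psi_b$ is supported on odd $r$ with $br^2\equiv k^2\pmod5$.

Under Poisson summation, a frequency $x\ne0$ of $\psi_b$ contributes a multiple of $\ep^{-1/2}e^{-40\pi^2x^2/(b\ep)}$. Contributions from different $b$ cannot cancel. By Galois conjugation, if a frequency with denominator $d'$ occurs, then so does $1/d'$. Hence \eqref{eq-decay} gives
\begin{align}\label{eq-den}
d'\le40/(3\sqrt b)
\end{align}
for the denominator of every frequency of $\psi_b$.

The set of frequencies is invariant under $x\mapsto x+\frac12$, because $\psi_b$ vanishes on even integers. So $\psi_b\ne0$ forces $b\le44$, and hence $5\nmid b$. Then $\psi_b$ also vanishes on a residue class modulo $5$. So with each frequency $x$ there is another one $x'$ with $x'-x\in\frac15\Z\setminus\Z$. One of $x,x',x+\frac12,x'+\frac12$ has denominator divisible by $10$. By \eqref{eq-den}, $b=1$ and $x\in\frac1{10}\Z$.

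Thus only $\psi_1$ remains, and it has period $10$. It is even and supported on one pair $\pm r\pmod{10}$, so it is constant on its support. Its mean is zero by \eqref{eq-decay}. Hence $F=0$, a contradiction.

Together with Theorem \ref{thm-all}, this completes the proof of Theorem \ref{thm-main}.

\section{Concluding Remarks}\label{sec-remarks}
Theorems \ref{thm-main} and \ref{thm-all} concern triples whose full Nahm sum is modular. It is natural to ask whether other positive definite triples can have modular partial sums. The following lemma shows that such a triple would pass the usual asymptotic tests for modularity.

\begin{lemma}\label{lem-transfer}
Let $A$ be positive definite, and let $S$ be a modular coset of index $N$. Then the modular function $F=Nf_S$ has the following properties.

\textup{(i)} $f_{A,B,C}(e^{-\ep})=F(e^{-\ep})(1+O(\ep^k))$ for every $k$.

\textup{(ii)} There is $N'$ such that, for every $\gamma\in\Gamma(N')$, we have $f_{A,B,C}\sim F$ as $\tau$ tends vertically to $\gamma(0)$.
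\end{lemma}
\begin{proof}
Part (i) is Lemma \ref{lem-radial}. Let $N'$ be divisible by $N$, by the level of $F$ and by the denominators of the coefficients of $Q$. Write $\gamma(0)=b/d$ in lowest terms, so that $N'\mid b$ and $\gcd(d,N)=1$. Then $\ee(bQ(n)/d)$ has period $d$.

By the proof of Lemma \ref{lem-cusps}, up to $o(e^{\pi^2c_A/(6d^2\ep)})$ only the terms with $e^{-d\ep n_k}=z_k+o(1)$ matter. For these, increasing $n_k$ by $d$ multiplies the summand by $(1-z_k)^{-1}\prod_lz_l^{A_{kl}}+o(1)=1+o(1)$. Such shifts permute the $N$ cosets transitively. So all coset sums agree up to $o(e^{\pi^2c_A/(6d^2\ep)})$. Since $\gamma(0)$ is equivalent to $0$, the function $F$ has exact order $e^{\pi^2c_A/(6d^2\ep)}$ there. This proves (ii).
\end{proof}

According to \cite[Section 1]{HB}, the rank two classification is derived from two consequences of modularity. One is the system $a_k=0$, which follows from (i). The other is the torsion theorem of Calegari, Garoufalidis and Zagier \cite[Theorem 7.5]{CGZ}, whose proof uses modularity through the comparison (ii). Read in this way, the two proofs give the following statement.
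\begin{quote}
(H) A positive definite rank two triple which satisfies (i) and (ii) for some modular function $F$ belongs to the list in \cite{HB}.
\end{quote}
Neither paper states its theorem in this form, and we have not rechecked the long computer-assisted proof in \cite{HB}. We therefore keep (H) as an explicit hypothesis in the next statement. None of our other results depends on it.

\begin{corollary}
Assume \textup{(H)}. Then Table \ref{tab-main} lists all modular quadruples $(A,B,C,v+L)$ with $A$ positive definite and non-diagonal and $L\in\{L_1,L_2,L_3\}$. In particular, the eight positive definite types in \cite{WZ} are the only ones for these lattices. Allowing arbitrary lattices adds exactly two non-diagonal positive definite matrices, namely $M(4/3,2/3,4/3)$ and $M(1/3,-1/3,4/3)$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem-transfer} with Theorems \ref{thm-main} and \ref{thm-all}.
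\end{proof}

Two further problems remain open in rank two. The first is to find all modular cosets of arbitrary lattices when $c_A\ge1$. Lemma \ref{lem-volume} still applies, but one has to rule out linear relations among several series $g_\nu$ of equal volume. The second is to classify the matrices which are not positive definite. We do not know whether $M(1/4,1/4,1/4)$ is the only such type missing from \cite{WZ} for $L_1,L_2,L_3$.

\end{document}
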